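\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\brk}{{\breve k}}
\newcommand{\dw}{{\dot w}}
\newcommand{\dc}{{\dot c}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BW}{\mathbb W}
\newcommand{\CS}{\mathcal S}
\newcommand{\CV}{\mathcal V}
\newcommand{\s}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\df}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Newton strata in He--Lusztig cross-sections and Bruhat cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a local field, with arbitrary ramification. For every elliptic Weyl group element of minimal length, we determine the non-emptiness, closure relations and dimensions of the Newton strata in the associated loop cross-section. The strata are bounded exactly for Coxeter elements, and in that case we describe them explicitly. We also determine non-emptiness and closure relations in every Bruhat cell of full support. This extends a theorem of Nie on Coxeter elements of unramified groups. As applications, we decide which loop Deligne--Lusztig spaces are non-empty, prove Ivanov's representability conjecture for all $b$, and show that it fails for every other elliptic element of minimal length.
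\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Cross-sections}
Steinberg \cite{St} attached to a Coxeter element $c$ an affine space $\dc U_c$ that is transversal to the conjugacy classes of a reductive group. He and Lusztig \cite{HL} showed that $\dw U_w$ has the same property whenever $w$ is elliptic and of minimal length in its conjugacy class. Further cases appear in \cite{Ma} and \cite{NTY}.

In a loop group one uses Frobenius-twisted conjugacy classes instead. They cut every subset into \emph{Newton strata}. Nie \cite{N} computed all Newton strata of the loop version of $\dc U_c$ for unramified groups, and showed that they form a model for the poset of twisted classes. The basic stratum had been studied by Ivanov \cite{Iv2} for classical groups; see also \cite{IN}. Here we remove the restriction on the group and go beyond Coxeter elements.

\subsection{The main results}
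Let $k$ be a non-archimedean local field with uniformizer $\varpi$. Let $\brk$ be the completed maximal unramified extension and $\s$ its Frobenius. Let $G$ be a quasi-split connected reductive $k$-group; Remark \ref{inner} explains why quasi-splitness is no restriction. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$ over $k$. Let $N$ be the normalizer of $T$, put $W=N(\brk)/T(\brk)$, and set $U_w=U\cap w^{-1}U^-w$ for $w\in W$.

Let $V$ be the apartment of $T$ in the reduced building of $G(\brk)$. Its origin is chosen to be a $\s$-fixed special vertex, with parahoric subgroup $K$. Let $\Phi$ be the reduced root system for which the walls are the hyperplanes $\la y,\alpha\ra\in\BZ$, $\alpha\in\Phi$. Each $\alpha$ determines a root subgroup $U_\alpha$ of $G_\brk$, which need not be abelian. For $u\in U_\alpha(\brk)$ define $\val(u)\in\BZ\cup\{\infty\}$ by
\[
u \text{ fixes } y\in V\iff \la y,\alpha\ra+\val(u)\ge 0 .
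\]
Any lift of $w\in W$ has the form $\dw=t^\mu\tilde w$, where $\tilde w\in N(\brk)\cap K$ and $t^\mu\in T(\brk)$ acts on $V$ as the translation by $-\mu$. For unramified $G$ these are the usual roots and valuations, and one may think of $t^\mu$ as $\mu(\varpi)$.

Let $\alpha_1,\dots,\alpha_r$ represent the $\s$-orbits of simple roots. Let $s_i$ be the reflection in $\alpha_i$, and $\omega_i$ the sum of the fundamental weights over the orbit of $\alpha_i$. The products $s_1\cdots s_r$, for all choices and orderings of the representatives, are the \emph{$\s$-Coxeter elements}. We call $w$ \emph{elliptic} if $w\s$ fixes no nonzero vector of $V$. We say that $w$ has \emph{full support} if it lies in no proper $\s$-stable standard parabolic subgroup. \emph{Minimal length} refers to the $\s$-conjugacy class of $w$ in $W$.

The $\s$-conjugacy class $[b]$ of $b\in G(\brk)$ is determined by the Kottwitz point $\kappa(b)$ and the dominant Newton point $\nu(b)$ \cite{K}. We view $\nu(b)$ in $V$. As usual, $[b']\le[b]$ means that $\kappa(b')=\kappa(b)$ and that $\nu(b)-\nu(b')$ is a non-negative combination of simple coroots.

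\begin{theorem}\label{main}
Let $w\in W$ be elliptic of minimal length, and let $\dw=t^\mu\tilde w$ be any lift. The stratum $[b]\cap\dw U_w(\brk)$ is non-empty if and only if $\kappa(b)=\kappa(\dw)$. In that case:
\begin{enumerate}
\item its closure is $\bigsqcup_{[b']\le[b]}[b']\cap\dw U_w(\brk)$;
\item it is equidimensional of dimension $-\sum_{i=1}^r\lceil\la\mu-\nu(b),\omega_i\ra\rceil$;
\item it is bounded if and only if $w$ is a $\s$-Coxeter element. Otherwise it has infinitely many irreducible components.
\end{enumerate}
\end{theorem}

Dimensions are relative, normalized so that $\dw(U_w(\brk)\cap K)$ has dimension $0$. Statement (2) means the following: there are bounded open subgroups $H_n$ exhausting $U_w(\brk)$ such that $[b]\cap\dw H_n$ is of pure dimension as stated for all $n\gg0$. Note that this dimension does not depend on $w$.

In the bounded case there is an explicit answer.

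\begin{theorem}\label{cox}
Let $\tilde s_i\in N(\brk)\cap K$ be a lift of $s_i$, and let $u_i\in U_{\alpha_i}(\brk)$. Suppose that $\kappa(b)=\kappa(t^\mu)$. Then $t^\mu\tilde s_1u_1\cdots\tilde s_ru_r\in[b]$ if and only if, for each $i$,
\[
\val(u_i)\ge\la\mu-\nu(b),\omega_i\ra,\quad\text{with equality if }\la\nu(b),\alpha_i\ra>0 .
\]
These conditions can always be satisfied.
\end{theorem}

For unramified $G$ this is \cite[Theorem 0.1]{N}. Our proof is different: it exhibits an axis in the building. An analogue for ordinary conjugacy is due to Kottwitz \cite{K2}.

For an arbitrary $w$ the space $\dw U_w$ need not be a cross-section, and the natural object is the Bruhat cell.

\begin{theorem}\label{cell}
Let $w\in W$ have full support, let $\dw$ be any lift, and put $C=U(\brk)\dw U(\brk)$. Then $[b]\cap C\neq\emptyset$ if and only if $\kappa(b)=\kappa(\dw)$. In that case $\overline{[b]\cap C}=\bigsqcup_{[b']\le[b]}[b']\cap C$.
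\end{theorem}

\begin{remark}\label{inner}
Let $G'$ be any connected reductive $k$-group. Then $G'_{\rm ad}$ is the twist of a quasi-split adjoint group $G$ by a basic element $\tau\in G(\brk)$. The map $g\mapsto g\tau$ from $G'_{\rm ad}(\brk)=G(\brk)$ to $G(\brk)$ matches the twisted classes and their partial orders; see \cite{K} and \cite[\S2]{GHN}. Together with \S\ref{conv}, this transports the three theorems to $G'$.
\end{remark}

\subsection{Further consequences}
Let $P_w\supseteq B$ be the smallest $k$-rational parabolic subgroup containing $\dw$.

\begin{corollary}\label{nonempty}
For any $w\in W$, the class $[b]$ meets $B(\brk)\dw B(\brk)$ if and only if it meets $P_w(\brk)$.
\end{corollary}

For unramified $G$, Ivanov \cite{Iv1} defined the loop Deligne--Lusztig space $X_w(b)$. It parametrizes the points $x$ of the loop space of $G/B$ such that $x$ and $b\s(x)$ are in relative position $w$. He showed that it is empty if $[b]$ misses $P_w(\brk)$. Corollary \ref{nonempty} gives the converse.

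Ivanov conjectured that $X_w(b)$ is a perfect scheme when $w$ is $\s$-Coxeter \cite[Conjecture 1.1]{Iv1}. He also raised the possibility that this holds for all $w$ of minimal length. The conjecture was proved for basic $b$ in \cite{Iv2} (classical groups), \cite{N} and \cite{IN}.

\begin{theorem}\label{rep}
Let $G$ be unramified and let $w$ be elliptic of minimal length.
\begin{enumerate}
\item If $w$ is $\s$-Coxeter, then $X_w(b)$ is a perfect scheme for every $b$.
\item Otherwise $X_w(1)$ is not a scheme.
\end{enumerate}
\end{theorem}

Of Theorem \ref{cox}, part (1) needs only the unramified case, which is Nie's.

\begin{remark}
We do not give equations for the strata when $w$ is not $\s$-Coxeter; Theorem \ref{main}(3) shows that they cannot be products of balls and spheres. For such $w$ we also do not determine the set of all $b$ for which $X_w(b)$ is a scheme.
\end{remark}

\subsection{Outline}
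In \S1 we collect known facts, and in \S2 we prove Theorem \ref{cox}. In \S3 we prove a positivity property of elliptic elements of minimal length. In \S4 we use it to exhaust $\dw U_w(\brk)$ by bounded pieces, and we show that each piece is a transversal slice in an Iwahori double coset. These double cosets are among the cordial ones of Mili\'cevi\'c and Viehmann \cite{MV}; see also \cite{He21}. We obtain closure relations on the slices by Viehmann's purity method \cite{V}. In \S5 we deduce Theorem \ref{cell} by a form of Deligne--Lusztig reduction \cite{DL}. The applications are in \S6.

\section{Preliminary}

\subsection{}\label{conv}
Passing to the adjoint group maps $\dw U_w$ and $U\dw U$ isomorphically onto their images. It also preserves the poset of classes with a given Kottwitz point \cite[4.11, 6.5]{K}. So we assume from now on that $G$ is adjoint. We write $U,U_\alpha,T,N,\dots$ also for the groups of $\brk$-points.

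The torus $T$ is induced. It acts on $V$ through a lattice $\Lambda\supseteq\BZ\Phi^\vee$, with kernel $T_0=T\cap K$. The Kottwitz point of $t^\mu\tilde w$ is the class of $\mu$ in $\Lambda/(\BZ\Phi^\vee+(1-\s)\Lambda)$. Let $I\subseteq K$ be the Iwahori subgroup of the alcove $\mathfrak a$ at the origin in the dominant chamber. Put $\rho=\sum_i\omega_i$, and fix a scalar product on $V$ invariant under $W$ and $\s$.

We identify $g\in G(\brk)$ with $g\s\in G(\brk)\rtimes\la\s\ra$, so that $\s$-conjugation becomes conjugation. For $\dw=t^\mu\tilde w$ we put
\[
F=\dw\s,\qquad \phi=w\s,\qquad \Phi_F=\{\beta>0:\phi\beta<0\},\qquad U_F=\prod_{\beta\in\Phi_F}U_\beta .
\]
Then $\dw U_w\s=FU_F$, and $F$ acts on $V$ by $y\mapsto\phi y-\mu$.

We use the following facts from Bruhat--Tits theory \cite{KP}.
\begin{itemize}
\item The successive quotients of the filtration of $U_\alpha$ by $\val$ are one-dimensional over the residue field.
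\item An element $1\ne u\in U_\alpha$ equals $vmv'$, where $v,v'\in U_{-\alpha}$ have valuation $-\val(u)$, and $m\in N$ acts as the reflection in the wall $\la y,\alpha\ra+\val(u)=0$.
\item An element of $U^-$ that fixes $y\in V$ also fixes $y-\nu$ for all dominant $\nu$.
\end{itemize}

\subsection{}\label{facts}
Unless we say otherwise, $G(\brk)$ has the Zariski topology of an ind-(perfect scheme). A bounded subset is \emph{admissible} if it is pulled back from a locally closed subvariety at some finite level. Closed sets are also closed $\varpi$-adically. The following results are known for all quasi-split groups.

(a) Every class $[b]$ contains an element $t^\lambda\tilde v\in N$ such that the $v\s$-average of $\lambda$ is $\nu(b)$ \cite[\S3]{He14}.

(b) The intersection of $[b]$ with an Iwahori double coset is admissible \cite[Theorem A.1]{He16}. In particular, $[b]$ is $\varpi$-adically open. The union $\bigcup_{[b']\le[b]}[b']$ is closed; see \cite[Theorem 3.6]{RR} and \cite[Theorem 7.3]{HV}.

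(c) If $\mu$ is dominant and $[b]$ meets $Kt^\mu K$, then $[b]\le[t^\mu]$; see \cite{RR} and \cite[Theorem 7.1]{He14}.

(d) Let $\df(b)$ be the difference between the $k$-ranks of $G$ and of the $\s$-centralizer of $b$. If $\kappa(b)=\kappa(t^\mu)$, then
\[
\la\mu-\nu(b),\rho\ra+\tfrac12\df(b)=\sum_i\lceil\la\mu-\nu(b),\omega_i\ra\rceil .
\]
This goes back to \cite{K2}; see \cite[\S3]{Sch} for quasi-split groups.

(e) Let $x$ be an element of the Iwahori--Weyl group with $[b]\cap IxI\ne\emptyset$. Let $X^{\rm aff}_x(b)$ be the affine Deligne--Lusztig variety. By \cite[Theorems 2.23 and 2.30]{He16},
\begin{gather*}
\codim([b]\cap IxI,\,IxI)=\ell(x)-\dim X^{\rm aff}_x(b)-\la\nu(b),2\rho\ra,\\
\dim X^{\rm aff}_x(b)\le\tfrac12\bigl(\ell(x)+\ell(\eta_\s(x))-\df(b)\bigr)-\la\nu(b),\rho\ra .
\end{gather*}
Here $\eta_\s(x)\in W$. If $x\mathfrak a$ lies in the Weyl chamber opposite to that of $\mathfrak a$, then $\eta_\s(x)$ has the same length as the finite part of $x$.

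Let $\dw=t^\mu\tilde w$ with $\mu$ regular dominant, and let $x$ be its image in the Iwahori--Weyl group. Then $x\mathfrak a$ lies in the opposite chamber, and $\ell(x)=\la\mu,2\rho\ra+\ell(w)$. So (d) and (e) give
\begin{equation}\label{bound}
\codim([b]\cap I\dw I,\,I\dw I)\ge\sum_i\lceil\la\mu-\nu(b),\omega_i\ra\rceil .
\end{equation}

\subsection{}
Newton points can be read off in the building; compare \cite{CN}.

\begin{lemma}\label{axis}
Let $g\in G(\brk)\s$ and $y\in V$. Suppose that $gy=y-\nu$ with $\nu$ dominant, and that $y$ is the midpoint of $g^{-1}y$ and $gy$. Then $\nu(g)=\nu$.
\end{lemma}

\begin{proof}
The segments $[g^jy,g^{j+1}y]$, $j\ge0$, form a local geodesic, hence a geodesic ray, of type $-\nu$. (It is constant if $\nu=0$.) By \S\ref{facts}(a) there is a point $y'$ of the building such that the points $g^jy'$ lie in the same way on a ray of type $-\nu(g)$. The distance from $g^jy$ to $g^jy'$ is constant. So the two rays are asymptotic and have the same speed, and their types agree.
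\end{proof}

\subsection{}
For a perfect $\overline{\mathbb F}_q$-algebra $R$, let $\BW(R)$ be the ring of ramified Witt vectors, or $R[[\varpi]]$ in equal characteristic. Here $\mathbb F_q$ is the residue field of $k$. The next lemma is the purity theorem for a single break point; see \cite{V}, \cite[\S2.1]{Ha} and the references there. We need it over perfect bases and for every $k$, so we include a proof.

\begin{lemma}\label{pure}
Let $Z=\operatorname{Spec}R$ be the perfection of an irreducible affine variety. Let $g\in G(\BW(R)[1/\varpi])$ have generic Newton point $\nu$, and suppose that $\la\nu,\alpha_i\ra>0$. Then the closed set
\[
Z'=\{z\in Z:\la\nu(g_z),\omega_i\ra<\la\nu,\omega_i\ra\}
\]
is empty or of pure codimension one.
\end{lemma}

\begin{proof}
Apply a highest weight representation over $k$ whose highest weight restricts to a positive multiple of $\omega_i$. Generically, the top slope of the resulting isocrystal has multiplicity one, so it is an integer. After dualizing and twisting we get an isocrystal $(M,\Psi)$ with all slopes $\ge0$. Slope $0$ has multiplicity one on $Z-Z'$ and does not occur on $Z'$. If the lemma fails, we can shrink $Z$ so that $Z'$ is non-empty of codimension at least two.

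Let $E$ be an algebraic closure of $\operatorname{Frac}R$, and $\bar R$ the integral closure of $R$ in $E$. Over $E$ choose $\Psi$-invariant vectors $v\in M$ and $v^*\in M^*$ with $\la v,v^*\ra=1$. It suffices to show that both are defined over $\BW(\bar R)[1/\varpi]$, since $v$ then specializes to a nonzero invariant vector at a point of $Z'$.

The ring $\bar R$ is the intersection of its localizations $\CV$ at primes of height one. These are strictly henselian valuation rings, centered outside $Z'$. Using Teichm\"uller expansions, we may treat one $\CV$ at a time. Choose a $\Psi$-stable lattice over $E$. It extends over $\CV$, because the affine Grassmannian is ind-proper \cite{Z}. Hence we can write $\Psi=A\s$ for a matrix $A$ over $\BW(\CV)$. After scaling, $v$ and $v^*$ have entries in $\BW(E)$.

The solutions of $x=A\s(x)$ modulo $\varpi^m$ form a separated \'etale $\CV$-scheme with $q^m$ points in each of the two fibres. So each $E$-point is a $\CV$-point, and $v$ is defined over $\CV$. The equation for $v^*$ is $\s(v^*)=v^*A$. By induction, each successive coefficient vector $x$ of $v^*$ satisfies $x^{(q)}=x\bar A+a$, with $\bar A$ and $a$ defined over $\CV$. Comparing valuations shows that $x$ is defined over $\CV$.
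\end{proof}

\section{The Coxeter case}

\subsection{}
Let $c=s_1\cdots s_r$ and $\dc=t^\mu\tilde s_1\cdots\tilde s_r$. Put $F=\dc\s$ and $\phi=c\s$. The $\s$-Coxeter elements are the minimal length elements of a single elliptic class \cite[\S7]{Sp}. We have $\Phi_F=\{\beta_1,\dots,\beta_r\}$ with $\beta_i=\s^{-1}s_r\cdots s_{i+1}(\alpha_i)$. Moreover $\phi y=\s y-\sum_i\la y,\beta_i\ra\alpha_i^\vee$, so
\begin{equation}\label{beta}
\la(1-\phi)y,\omega_i\ra=\la y,\beta_i\ra\qquad(y\in V).
\end{equation}
Moving the unipotent factors to the right, we write the element in Theorem \ref{cox} as $Fu_1\cdots u_r$ with $u_i\in U_{\beta_i}$. This does not change the valuations.

\begin{proposition}\label{newton}
Let $\nu\in V^\s$ be dominant. Suppose that $\val(u_i)\ge\la\mu-\nu,\omega_i\ra$ for all $i$, with equality if $\la\nu,\alpha_i\ra>0$. Then $g=Fu_1\cdots u_r$ has Newton point $\nu$.
\end{proposition}

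\begin{proof}
Let $y\in V$ be the point with $Fy=y-\nu$. By \eqref{beta}, $\la y,\beta_i\ra=\la\nu-\mu,\omega_i\ra$. So each $u_i$ fixes $y$, and $y$ lies on the wall of $u_i$ if $\la\nu,\alpha_i\ra>0$. In particular, $gy=y-\nu$.

For $0\le i\le r$ put $y_i=y+\s^{-1}s_r\cdots s_{i+1}(\nu)$. Then $y_0=F^{-1}y$ and $y_r=y+\nu$. Also $\la y_i-y,\beta_i\ra=\la\nu,\alpha_i\ra$ and $y_{i-1}-y=s_{\beta_i}(y_i-y)$. We claim that
\[
u_i^{-1}y_{i-1}=v_iy_i\quad\text{for some }v_i\in U_{-\beta_i}\text{ fixing }y .
\]
If $\la\nu,\alpha_i\ra=0$, then $y_{i-1}=y_i$ is fixed by $u_i$, and we take $v_i=1$. Otherwise write $u_i^{-1}=v_imv_i'$ as in \S\ref{conv}. Then $v_i'$ fixes $y_{i-1}$ and $my_{i-1}=y_i$. This proves the claim.

Applying the claim $r$ times, we get
\[
g^{-1}y=u_r^{-1}\cdots u_1^{-1}y_0=v(y+\nu),\qquad
v=\prod_{i=1}^r(u_{i+1}\cdots u_r)^{-1}v_i\,(u_{i+1}\cdots u_r).
\]
The elements $u_j$ with $j>i$ lie in the standard Levi subgroup with simple roots $\s^{-1}\alpha_j$, $j>i$. The element $v_i$ lies in the unipotent radical of the corresponding parabolic subgroup containing $B^-$. Hence $v\in U^-$. Since $v$ fixes $y$, it fixes $y-\nu$. Therefore $g^{-1}y$, $y$, $gy$ are the images under $v$ of $y+\nu$, $y$, $y-\nu$, and Lemma \ref{axis} applies.
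\end{proof}

\begin{proof}[Proof of Theorem \ref{cox}]
Given the $u_i$, let $\nu$ be the shortest vector of $V^\s$ satisfying $\la\mu-\nu,\omega_i\ra\le\val(u_i)$ for all $i$. By the Lagrange multiplier rule, $\nu$ is a non-negative combination of the vectors dual to those $\omega_i$ for which equality holds. So $\nu$ satisfies the hypotheses of Proposition \ref{newton}, and it is the Newton point of $Fu_1\cdots u_r$. This shows that the conditions in the theorem are necessary. The same proposition shows that they are sufficient.

It remains to check that $\la\mu-\nu(b),\omega_i\ra\in\BZ$ when $\la\nu(b),\alpha_i\ra>0$. Take $t^\lambda\tilde v\in[b]$ as in \S\ref{facts}(a). Then $v$ fixes $\nu(b)$, hence also $\omega_i$. So $\la\nu(b),\omega_i\ra=\la\lambda,\omega_i\ra$. Finally, $\mu-\lambda\in\BZ\Phi^\vee+(1-\s)\Lambda$, because the Kottwitz points agree.
\end{proof}

\subsection{}
For classes with Kottwitz point $\kappa(t^\mu)$ we put
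\[
e_i(b)=\lceil\la\mu-\nu(b),\omega_i\ra\rceil,\qquad |e(b)|=\sum_ie_i(b),\qquad J(b)=\{i:\la\nu(b),\alpha_i\ra>0\}.
\]
We have just seen that $e_i(b)=\la\mu-\nu(b),\omega_i\ra$ for $i\in J(b)$. The following description of the poset is essentially that of \cite[Lemma 5]{V} and \cite[\S5]{N}.

\begin{lemma}\label{poset}
\begin{enumerate}
\item We have $[b']\le[b]$ if and only if $e_j(b')\ge e_j(b)$ for all $j\in J(b')$. In that case the inequality holds for all $j$.
\item For $i\in J(b)$ there is a class $[b^i]$ with $e_j(b^i)=e_j(b)+\delta_{ij}$ for all $j$. The classes $[b']\le[b^i]$ are exactly the classes $[b']\le[b]$ with $\la\nu(b'),\omega_i\ra<\la\nu(b),\omega_i\ra$.
\item If $[b']<[b]$, then $[b']\le[b^i]$ for some $i\in J(b)$. In particular, $|e(b')|>|e(b)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $[b']\le[b]$, the inequalities are clear for all $j$. Conversely, write $\nu(b')-\nu(b)=v_+-v_-$, where $v_\pm$ are non-negative combinations of disjoint sets of simple coroots. The inequalities for $j\in J(b')$ show that $v_+$ is orthogonal to $\nu(b')$. Hence $(v_+,v_+)=-(\nu(b),v_+)+(v_-,v_+)\le0$, and $v_+=0$.

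(2) Let $[b^i]$ be the class of an element $Fu_1\cdots u_r$ with $\val(u_j)=e_j(b)+\delta_{ij}$. By Theorem \ref{cox}, $[b^i]\ne[b]$ and $e_j(b^i)\le e_j(b)+\delta_{ij}$, with equality for $j\in J(b^i)$. By (1) we get $[b^i]<[b]$. This forces equality for every $j$, since by (1) the numbers $e_j$ determine the class. The second assertion now follows from (1).

(3) Since $[b]\not\le[b']$, part (1) gives $i\in J(b)$ with $e_i(b')>e_i(b)$.
\end{proof}

\section{A digression on elements of minimal length}

\subsection{}
Write $w\to w'$ if $w'$ is obtained from $w$ by steps $w\mapsto sw\s(s)$, with $s$ simple, that do not increase the length. We use the following facts from \cite[\S7]{He07} and \cite{HN}.
\begin{itemize}
\item For every $w$ there is $w'$ of minimal length with $w\to w'$.
\item An element of minimal length is elliptic if and only if it has full support.
\item If $w,w'$ have minimal length in the same elliptic class, then $w\to w'$.
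\end{itemize}

Let $\phi=w\s$ be elliptic. For regular $v\in V$ put
\[
\ell_\phi(v)=\#\{\alpha\in\Phi:\la v,\alpha\ra>0>\la v,\phi\alpha\ra\}.
\]
If $z\in W$ and $z^{-1}v$ is dominant, then $\ell_\phi(v)=\ell(z^{-1}w\s(z))$. So $w$ has minimal length exactly when the regular dominant vectors minimize $\ell_\phi$.

\begin{lemma}\label{rolle}
Suppose that $\xi$ and $\eta=(1-\phi)\xi$ are regular. Then $\ell_\phi(\xi)\le\ell_\phi(\eta)$. If moreover $\eta$ is dominant and $w$ has minimal length, then $\la\xi,\beta\ra>0$ for all $\beta\in\Phi_F$.
\end{lemma}

\begin{proof}
View $\alpha\mapsto\la\xi,\alpha\ra$ as a cyclic sequence on each $\phi$-orbit of roots. Each sequence sums to zero because $\phi$ is elliptic, so it takes both signs. Thus $\ell_\phi(\xi)$ is the total number of maximal runs of positive terms.

Since $\la\eta,\alpha\ra=\la\xi,\alpha\ra-\la\xi,\phi^{-1}\alpha\ra$, the roots counted by $\ell_\phi(\eta)$ are exactly the local maxima. Every positive run contains a local maximum, which gives the inequality.

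In the second situation equality must hold. Hence every local maximum lies in a positive run. The local maxima are now the elements of $\Phi_F$.
\end{proof}

\subsection{}
The next lemma is a form of the cross-section theorem of \cite{HL}. We prove it because we need it for ramified groups. The elements used are in good position in the sense of \cite{HN}, and the argument is the one for convex elements in \cite{NTY}.

\begin{lemma}\label{convex}
Every elliptic class contains an element $w$ of minimal length such that, for every lift $\dw$, the map
\[
U\times FU_F\longrightarrow UFU,\qquad (h,g)\longmapsto hgh^{-1}
\]
is bijective. The same holds for points over any ring $\BW(R)[1/\varpi]$.
\end{lemma}

\begin{proof}
Write $V=\bigoplus_{0<\theta\le\pi}V_\theta$, where $\phi+\phi^{-1}=2\cos\theta$ on $V_\theta$. Choose a regular vector $v=\sum v_\theta$ minimizing $\ell_\phi$. We can choose it so that all $(1-\phi)^{-m}v$ are regular, and so that $\la v_\theta,\alpha\ra\neq0$ whenever $\alpha|_{V_\theta}\ne0$.

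By Lemma \ref{rolle}, $v'=(1-\phi)^{-m}v$ also minimizes $\ell_\phi$. For $m$ sufficiently divisible, $v'=\sum(2\sin\frac\theta2)^{-m}v_\theta$. If $m$ is also large, then $\la v',\alpha\ra$ has the sign of $\la v_\theta,\alpha\ra$, where $\theta=\theta(\alpha)$ is the least angle with $\alpha|_{V_\theta}\ne0$. After conjugating by $W$ we may assume that $v'$ is dominant. Then $w$ has minimal length.

For $\alpha>0$ let $n(\alpha)$ be the least $j\ge1$ with $\phi^j\alpha<0$. For $\theta=\theta(\alpha)$ we have $\la v_\theta,\phi^j\alpha\ra=A\sin(\psi+j\theta)$ with $A>0$ and $0<\psi<\pi$; take $\psi=\pi/2$ if $\theta=\pi$. So $n(\alpha)$ is the least $j$ with $\psi+j\theta>\pi$.

Let a root $\gamma$ be a positive linear combination of positive roots $\alpha$ and $\beta$. If $\theta(\alpha)<\theta(\beta)$, then $\gamma$ has the same $\theta$ and $\psi$ as $\alpha$. If $\theta(\alpha)=\theta(\beta)$, then $\gamma$ has this angle, and its phase lies between the phases of $\alpha$ and $\beta$. Hence $n(\gamma)\le\max\{n(\alpha),n(\beta)\}$.

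It follows that $U^{(j)}=\prod_{n(\alpha)\le j}U_\alpha$ is a group. We have $U^{(0)}=1$, $U^{(1)}=U_F$, and $U^{(j)}=U$ for large $j$. Moreover ${}^FU^{(j)}\cap U\subseteq U^{(j-1)}$ for $j\ge1$.

Every element of $UFU$ is $U$-conjugate to some $Fu$ with $u\in U^{(j)}$. If $j\ge2$, write $u=u''u'$ with $u'\in U_F$ and ${}^Fu''\in U^{(j-1)}$. Then $Fu$ is $U$-conjugate to $Fu'\cdot{}^Fu''\in FU^{(j-1)}$. By induction the map is surjective.

Suppose that $hFuh^{-1}=Fu'$ with $u,u'\in U_F$ and $h\in U^{(j)}$, $j\ge1$. Then ${}^{F^{-1}}h=u'hu^{-1}\in U^{(j)}$, so $h\in U^{(j-1)}$. By induction $h=1$, and the map is injective.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{}\label{trans}
In this subsection $w\in W$ is arbitrary, and $\dw=t^\mu\tilde w$ with $\mu$ regular dominant. Put
\[
P=I\cap{}^{F^{-1}}U,\qquad E=T_0\,(U_F\cap K),\qquad Q=I\cap U^-\cap{}^{F^{-1}}U^- .
\]
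Choose $y\in\mathfrak a$ so close to the origin that $y-Fy$ is regular dominant. Let $(I_d)_{d\ge0}$ be the Moy--Prasad filtration of $I$ at $y$ \cite[Chapter 13]{KP}. It consists of normal subgroups, and $[I_d,I_{d'}]\subseteq I_{d+d'}$. Write $P_d=P\cap I_d$, and define $E_d$ and $Q_d$ likewise. The Iwahori decomposition for the Borel subgroup ${}^{F^{-1}}B$ shows that multiplication gives isomorphisms of perfect varieties
\[
P/P_d\times E/E_d\times Q/Q_d\cong I/I_d .
\]

\begin{proposition}\label{slice}
Define $\Theta:P\times E\times Q\to I$ by
\[
F\,\Theta(p,z,q)=h\,(Fz)\,h^{-1},\qquad h={}^Fp\cdot q^{-1}.
\]
Then $\Theta$ is bijective, and it induces an isomorphism $P/P_d\times E/E_d\times Q/Q_d\to I/I_d$ for every $d$.
\end{proposition}

\begin{proof}
Since $y-Fy$ is regular dominant, there is $\epsilon>0$ with the following property. An affine root with positive gradient is larger at $y$ than at $Fy$ by at least $\epsilon$, and one with negative gradient is smaller by at least $\epsilon$. As ${}^FP\subseteq U$ and $Q\subseteq U^-$, we get
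\[
{}^FP_d\subseteq I_{d+\epsilon},\qquad {}^{F^{-1}}Q_d\subseteq I_{d+\epsilon}\qquad(d\ge0).
\]
We have $\Theta(p,z,q)=p\,({}^{F^{-1}}q)^{-1}z\,q\,({}^Fp)^{-1}$. So $\Theta(p,z,q)=g$ if and only if $pzq$ is a fixed point of the map
\[
\Xi_g:I\longrightarrow I,\qquad pzq\longmapsto p\,({}^{F^{-1}}q)\,p^{-1}\cdot g\cdot{}^Fp .
\]
If two elements of $I$ agree modulo $I_d$, then their images under $\Xi_g$ agree modulo $I_{d+\epsilon}$. This follows from the two inclusions above together with $[I_d,I_\epsilon]\subseteq I_{d+\epsilon}$. Hence $\Xi_g$ has a unique fixed point, both in $I$ and in $I/I_d$. Modulo $I_d$ it equals $\Xi_g^m(1)$ for any $m\ge d/\epsilon$, and this is a morphism in $g\in I/I_d$.
\end{proof}

\begin{corollary}\label{codim}
Let $\CS=F(U_F\cap K)$. Then $[b]\cap\CS$ is admissible, and its codimension in $\CS$ equals that of $[b]\cap IFI$ in $IFI$.
\end{corollary}

\begin{proof}
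Consider the three conjugation maps
\[
T_0\times\CS\to FE,\qquad P\times FE\times Q\to FI,\qquad I\times FI\to IFI .
\]
At each finite level, the first is finite \'etale and surjective by Lang's theorem, and the second is an isomorphism by Proposition \ref{slice}. After the change of variables $(i,g)\mapsto(i,gi^{-1})$ the third is the multiplication map, which is a torsor under $I\cap{}^FI$. So pullback along each map preserves codimension. Each map also preserves the class $[b]$.
\end{proof}

\subsection{}
Now let $w$ be elliptic, with $\mu$ still regular dominant. Put $\CS_b=[b]\cap\CS$ and $\CS_{\le b}=\bigcup_{[b']\le[b]}\CS_{b'}$.

\begin{proposition}\label{bounded}
If $[b]\le[t^\mu]$, then $\CS_b$ is non-empty, of pure codimension $|e(b)|$ in $\CS$, and dense in $\CS_{\le b}$. No other class meets $\CS$.
\end{proposition}

\begin{proof}
The last assertion is \S\ref{facts}(c). So there are finitely many strata, and we may work in a finite level quotient of $\CS$. This quotient is an affine space, and the projection to it has a section. The element $F$ has Newton point $0$, so it lies in every $\CS_{\le b}$.

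Let $Y$ be an irreducible component of the closed set $\CS_{\le b}$, and let $[b']\le[b]$ be its generic class. By \eqref{bound} and Corollary \ref{codim}, $|e(b')|\le\codim Y$. If $\codim Y\le|e(b)|$, then Lemma \ref{poset}(3) gives $[b']=[b]$ and $\codim Y=|e(b)|$. It therefore suffices to show that every component of $\CS_{\le b}$ has codimension at most $|e(b)|$.

This is clear for $[b]=[t^\mu]$. Suppose that it holds for $[b]$, and let $i\in J(b)$. Every component $Z$ of $\CS_{\le b}$ then has generic class $[b]$. By Lemma \ref{poset}(2) and Lemma \ref{pure}, $Z\cap\CS_{\le b^i}$ is empty or of pure codimension one in $Z$. So the assertion holds for $[b^i]$. By Lemma \ref{poset}(3), every class below $[t^\mu]$ is reached by such steps.
\end{proof}

\subsection{}
Let $w$ be elliptic of minimal length, and let $\dw=t^\mu\tilde w$ be any lift.

\begin{proof}[Proof of Theorem \ref{main}]
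The condition $\kappa(b)=\kappa(\dw)$ is clearly necessary, so assume it. Choose a regular $\xi\in\Lambda$ such that $\eta=(1-\phi)\xi$ is regular dominant. Let $H_n$ be the stabilizer in $U_F$ of the point $n\xi$. By Lemma \ref{rolle}, $\la\xi,\beta\ra\ge1$ for all $\beta\in\Phi_F$. Hence the groups $H_n$ increase and exhaust $U_F$. Since $\sum_{\beta\in\Phi_F}\beta=\rho-\phi^{-1}\rho$, we have
\[
\dim FH_n=n\sum_{\beta\in\Phi_F}\la\xi,\beta\ra=n\la\eta,\rho\ra .
\]

Choose $t_n\in T$ sending $0$ to $n\xi$, and put $F_n=t_n^{-1}Ft_n$. Then
\[
t_n^{-1}(FH_n)\,t_n=F_n(U_F\cap K),
\]
and the translation part of $F_n$ is $\mu_n=\mu+n\eta$. For $n\gg0$ the vector $\mu_n$ is regular dominant and $[b]\le[t^{\mu_n}]$. So Proposition \ref{bounded} applies. It shows that $[b]\cap FH_n$ is non-empty, and of pure dimension
\[
n\la\eta,\rho\ra-\sum_i\lceil\la\mu_n-\nu(b),\omega_i\ra\rceil=-\sum_i\lceil\la\mu-\nu(b),\omega_i\ra\rceil .
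\]
Here we used that $\la\eta,\omega_i\ra=\la(1-w)\s\xi,\omega_i\ra$ is an integer. The proposition also shows that the closure of $[b]\cap FH_n$ contains $[b']\cap FH_n$ for all $[b']\le[b]$. Together with \S\ref{facts}(b), this proves non-emptiness, (1) and (2).

We turn to (3). If $w$ is $\s$-Coxeter, the stratum is bounded by Theorem \ref{cox}. Suppose that $w$ is not $\s$-Coxeter. We show that $[b]\cap FH_n\not\subseteq FH_{n-1}$ for $n\gg0$. By (2), the components of $[b]\cap FH_{n-1}$ are also components of $[b]\cap FH_n$. So this proves both remaining assertions.

Let $\bar K=K/K^+$ be the reductive quotient, with Borel subgroups $\bar B=\bar T\bar U$ and $\bar B^-=\bar T\bar U^-$. Note that $t_n^{-1}H_{n-1}t_n\subseteq K^+$. After replacing $F$ by $F_n$, we may assume that $\mu$ is regular dominant and that $\la\mu-\nu(b),\omega_i\ra>0$ for all $i$. We must find an element of $[b]$ in $\dw(U_w\cap K)$ that is not in $\dw K^+$.

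For $g\in t^\mu K$ let $\bar g\in\bar K$ be the image of $t^{-\mu}g$. Consider $\s$-conjugation by the three groups $t^\mu(U\cap K)t^{-\mu}$, $U^-\cap K$ and $T_0$. As $\mu$ is regular dominant, the first multiplies $\bar g$ on the left by an arbitrary element of $\bar U$. The second multiplies it on the right by an arbitrary element of $\bar U^-$. All three preserve the double coset $\bar B\bar g\bar B^-$.

Since $w$ has full support, there is a $\s$-Coxeter element $c<w$. Theorem \ref{cox} gives $g\in[b]\cap t^\mu K$ such that $\bar g$ is a lift of $c$. As $c<w$, the cell $\bar Bc\bar B^-$ meets $\bar Bw\bar B$ \cite{De}. Equivalently, $\bar U\bar g\bar U^-$ meets $w\bar B$. Using the first two groups, we can therefore arrange that $g\in\dw I$.

By Proposition \ref{slice} and Lang's theorem, $g$ can be $\s$-conjugated into $\dw(U_w\cap K)$ by elements of the three groups. The resulting element $g'$ satisfies $\bar g'\in\bar Bc\bar B^-$. Since $c\ne w$, it does not lie in $\dw K^+$.
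\end{proof}

\section{Proof of Theorem \ref{cell}}

\subsection{}
Fix a Kottwitz point, and consider only classes and subsets with this Kottwitz point. Call $X\subseteq G(\brk)\s$ \emph{full} if
\[
\emptyset\ne[b']\cap X\subseteq\overline{[b]\cap X}\qquad\text{whenever }[b']\le[b].
\]
By \S\ref{facts}(b), it suffices to show that $UFU$ is full. We use three observations.

(i) A conjugate of a full set is full. So is a non-empty union of full sets.

(ii) If $X$ is full and $\varpi$-adically dense in $X'$, then $X'$ is full. Indeed, each $[b']$ is $\varpi$-adically open, and Zariski closures are $\varpi$-adically closed.

(iii) Let $n\in N$ lift a simple reflection $s_\alpha$, and let $F'\in N\s$. If $\ell(F'n)>\ell(F')$, then $UF'nU$ is full if and only if $UF'Un$ is full. If $\ell(nF')>\ell(F')$, then $UnF'U$ is full if and only if $nUF'U$ is full. Here $\ell$ is the length of the image in $W$.

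We prove the first half of (iii); the second is symmetric. Multiplication is an isomorphism $UF'Un\times U_\alpha\to UF'nU$. The map $xu\mapsto ux$ is then a continuous retraction of $UF'nU$ onto $UF'Un$, and it preserves each class. This gives one implication. The other follows from (i), since $UF'nU$ is a union of conjugates of $UF'Un$.

\subsection{}
\begin{proof}[Proof of Theorem \ref{cell}]
We use induction on $\ell(w)$, treating all lifts at once. Let $s=s_\alpha$ be a simple reflection with lift $n$, and put $w'=sw\s(s)$.

Suppose that $\ell(w')=\ell(w)$ and $w'\ne w$. After interchanging $w$ and $w'$ if necessary, we have $sw<w$. Write $F=nF'$. The sets $nUF'U$ and $UF'Un$ are conjugate. By (i) and (iii), $UFU$ is full if and only if $UF'nU$ is full. Also $w'$ has full support. So the theorem for $w$ is equivalent to the theorem for $w'$.

Suppose that $\ell(w')=\ell(w)-2$, and write $F=nF''n$. By (i) and (iii), it suffices to show that the set
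\[
X=UF''nUn=\bigcup_{v\in U_\alpha}UF''U\,nvn
\]
is full. For $v\ne1$ we have $nvn\in U_\alpha n_vU_\alpha$ for some lift $n_v$ of $s$. So $UF''Unvn$ is conjugate to $UF''Un_v$. The element $F''n_v$ lies over $sw$, which is shorter than $w$ and has full support. By induction and (iii), $UF''Un_v$ is full. The union over $v\ne1$ is $\varpi$-adically dense in $X$. Hence $X$ is full, by (i) and (ii).

By the facts recalled in \S3.1, we are reduced to the case where $w$ is elliptic of minimal length. We may also assume that $w$ is as in Lemma \ref{convex}. Then $UFU$ is a union of conjugates of $FU_F$, which is full by Theorem \ref{main}.
\end{proof}

\section{Applications}

\subsection{}
\begin{proof}[Proof of Corollary \ref{nonempty}]
One direction is clear, since $B\dw B\subseteq P_w$. Conversely, suppose that $[b]$ meets $P_w$. Then it meets the Levi factor $M\supseteq T$ of $P_w$ \cite[3.6]{K}, so we may assume that $b\in M$. The Kottwitz map $\kappa_M$ is surjective on $T$. Hence we can choose the lift $\dw$ with $\kappa_M(\dw)=\kappa_M(b)$. Now apply Theorem \ref{cell} to $M$, in which $w$ has full support.
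\end{proof}

\subsection{}
Let $G$ be unramified, and write $L$ for the loop functor on perfect $\overline{\mathbb F}_q$-algebras. The space $X_w(b)$ depends only on the adjoint group. Put
\[
\dot X_\dw(b)=\{gU\in L(G/U):g^{-1}b\s(g)\in L(U\dw U)\}.
\]
Let $w$ be elliptic of minimal length. We use the following results of \cite{Iv1}.
\begin{itemize}
\item The functor $X_w(b)$ is an ind-(perfect scheme). Up to isomorphism it does not depend on the minimal length element chosen in the class of $w$.
\item For each lift $\dw$, the space $\dot X_\dw(b)$ is a pro-\'etale torsor under $T^{w\s}$ over an open and closed part of $X_w(b)$. These parts cover $X_w(b)$.
\end{itemize}
Since $G$ is adjoint and $w$ is elliptic, $T^{w\s}$ is a profinite subgroup of $T_0$.

\begin{proof}[Proof of Theorem \ref{rep}(1)]
We may assume that $w=c$ is as in Lemma \ref{convex}. That lemma identifies $\dot X_\dc(b)$ with the closed sub-ind-scheme
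\[
Y=\{g\in LG:g^{-1}b\s(g)\in\dc\,LU_c\}.
\]
The proof of Theorem \ref{cox} works over any algebraically closed residue field. So there is a dominant $\lambda$ such that $g^{-1}b\s(g)\in\overline{Kt^\lambda K}$ at all geometric points of $Y$. Perfect rings are reduced, so this holds on all of $Y$.

Thus $g\mapsto gK$ maps $Y$ to the affine Deligne--Lusztig variety $D$ attached to $b$ and $\overline{Kt^\lambda K}$. By \cite[Theorem 1.2]{HaV}, $D$ is a perfect scheme. The morphism $Y\to D$ is affine, because $Y$ is closed in the tautological $K$-torsor over $D$. It is invariant under $T^{c\s}$. So it descends to a map $\pi:X'\to D$, where $X'\subseteq X_c(b)$ is the open and closed part under $Y$.

Let $O\subseteq D$ be an affine open subset. Then $\pi^{-1}(O)$ is an open subfunctor of $X_c(b)$ that is covered by an affine scheme. It therefore lies in one of the closed subschemes exhausting $X_c(b)$, and so it is a scheme. These open subfunctors, for all $O$ and all lifts $\dc$, cover $X_c(b)$.
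\end{proof}

\subsection{}
For the second part we need a combinatorial fact.

\begin{lemma}\label{repeat}
Let $w$ be elliptic of minimal length, and not $\s$-Coxeter. Then some minimal length element of its class has a reduced word in which a letter is repeated.
\end{lemma}

\begin{proof}
We use the shifts $xy\mapsto y\s(x)$, where $x$ is a prefix of a reduced word. By minimality they take reduced words to reduced words. We may assume that $\s$ permutes the $d$ irreducible factors of $W$ transitively. By shifting we can move $w$ into a single factor. On that factor, repeated shifts give $xy\mapsto y\tau(x)$ with $\tau=\s^d$.

Suppose that a reduced word for $w$ has distinct letters. Since $\ell(w)>r$, it contains two letters $s,s'$, in this order, from the same $\tau$-orbit. If $s'=\tau(s)$, then shifting the prefix that ends with $s$ produces a repetition.

Otherwise the factor has type $D_4$, the automorphism $\tau$ has order three, and $s'=\tau^2(s)$. If the central reflection does not lie between $s$ and $s'$, we interchange these two letters and are in the previous case. If it does, we shift the prefix that ends with $s$. Then $s'$ and $\tau(s)$ are not separated by the central reflection. Interchanging them again leads to the previous case.
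\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}(2)]
By Lemma \ref{repeat} we may assume that $w$ has a reduced word $w_1sw_2sw_3$, where $s=s_\alpha$ does not occur in $w_2$. Fix parametrizations $x_\gamma$ of the root subgroups. Let $y_j$ be the ordered product of the elements $x_{-\gamma}(1)\in Bs_\gamma B$ over the letters $s_\gamma$ of $w_j$. Put
\[
f(z)=y_1\,\tilde s\,y_2\,x_\alpha(z)\,\tilde s^{-1}\,y_3 .
\]
This defines a closed immersion $f:\mathbb A^1\to U^-$ with image in $BwB$. Every morphism $\mathbb A^1\to T$ is constant, so the image lies in $U\dw U$ for a single lift $\dw$. Set
\[
Z=\{h\in LU^-:h^{-1}\s(h)\in f(L\mathbb A^1)\}.
\]
The map $U^-\to G/U$ is a closed immersion, so $Z$ is a closed subfunctor of $\dot X_\dw(1)$.

Suppose that $X_w(1)$ is a scheme. Then so is $\dot X_\dw(1)$, being a torsor under a profinite group over an open subscheme. Hence $Z$ is a scheme. By Lang's theorem there is a point $h_0\in Z$ lying over $z=0$. An affine open neighbourhood of $h_0$ is bounded in $LU^-$, and it contains all generizations of $h_0$.

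For each $n$, choose a bounded subgroup of $U^-$ that contains $h_0$ and $f(\varpi^{-n}\mathcal O_\brk)$. We can take it to be a conjugate of $U^-\cap K$ by a $\s$-fixed element of $T$. On this subgroup the Lang map is pro-(finite \'etale) and surjective. So $h_0$ has a generization in $Z$ lying over the generic point of $\varpi^{-n}\mathcal O_\brk$. As $n$ grows these generizations are unbounded, which is a contradiction.
\end{proof}

\begin{thebibliography}{NTY}

\bibitem[CN]{CN} C. Cornut and M.-H. Nicole, \emph{Cristaux et immeubles}, Bull. Soc. Math. France 144 (2016).

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem[GHN]{GHN} U. G\"ortz, X. He and S. Nie, \emph{$P$-alcoves and nonemptiness of affine Deligne--Lusztig varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

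\bibitem[Ha]{Ha} P. Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti--Tate group with crystalline Tate tensors}, arXiv:1601.03131.

\bibitem[HaV]{HaV} P. Hamacher and E. Viehmann, \emph{Finiteness properties of affine Deligne--Lusztig varieties}, Doc. Math. 25 (2020); arXiv:1902.07752.

\bibitem[HV]{HV} U. Hartl and E. Viehmann, \emph{The Newton stratification on deformations of local $G$-shtukas}, J. Reine Angew. Math. 656 (2011).

\bibitem[He07]{He07} X. He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).

\bibitem[He14]{He14} X. He, \emph{Geometric and homological properties of affine Deligne--Lusztig varieties}, Ann. of Math. 179 (2014).

\bibitem[He16]{He16} X. He, \emph{Hecke algebras and $p$-adic groups}, Current Developments in Mathematics 2015, Int. Press, 2016.

\bibitem[He21]{He21} X. He, \emph{Cordial elements and dimensions of affine Deligne--Lusztig varieties}, Forum Math. Pi 9 (2021).

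\bibitem[HL]{HL} X. He and G. Lusztig, \emph{A generalization of Steinberg's cross-section}, J. Amer. Math. Soc. 25 (2012).

\bibitem[HN]{HN} X. He and S. Nie, \emph{Minimal length elements of finite Coxeter groups}, Duke Math. J. 161 (2012).

\bibitem[Iv1]{Iv1} A. Ivanov, \emph{Arc-descent for the perfect loop functor and $p$-adic Deligne--Lusztig spaces}, J. Reine Angew. Math. 794 (2023); arXiv:2003.04399.

\bibitem[Iv2]{Iv2} A. Ivanov, \emph{On a decomposition of $p$-adic Coxeter orbits}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023).

\bibitem[IN]{IN} A. Ivanov and S. Nie, \emph{The cohomology of $p$-adic Deligne--Lusztig schemes of Coxeter type}, arXiv:2402.09017.

\bibitem[KP]{KP} T. Kaletha and G. Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge Univ. Press, 2023.

\bibitem[K1]{K} R. Kottwitz, \emph{Isocrystals with additional structure. II}, Compositio Math. 109 (1997).

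\bibitem[K2]{K2} R. Kottwitz, \emph{Dimensions of Newton strata in the adjoint quotient of reductive groups}, Pure Appl. Math. Q. 2 (2006).

\bibitem[Ma]{Ma} W. Malten, \emph{From braids to transverse slices in reductive groups}, arXiv:2111.01313.

\bibitem[MV]{MV} E. Mili\'cevi\'c and E. Viehmann, \emph{Generic Newton points and the Newton poset in Iwahori-double cosets}, Forum Math. Sigma 8 (2020).

\bibitem[N]{N} S. Nie, \emph{Steinberg's cross-section of Newton strata}, arXiv:2307.12521.

\bibitem[NTY]{NTY} S. Nie, P. Tan and Q. Yu, \emph{Convex elements and Steinberg's cross-sections}, arXiv:2410.18865.

\bibitem[RR]{RR} M. Rapoport and M. Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. 103 (1996).

\bibitem[Sch]{Sch} F. Schremmer, \emph{Generic Newton points and cordial elements}, arXiv:2205.02039.

\bibitem[Sp]{Sp} T. A. Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

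\bibitem[St]{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[V]{V} E. Viehmann, \emph{Newton strata in the loop group of a reductive group}, Amer. J. Math. 135 (2013).

\bibitem[Z]{Z} X. Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
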